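# Exact Separation Theorems for Rosser Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** A consistent r.e. theory is *Rosser* if, for any disjoint r.e. sets $C$ and $D$, some formula is provable of every member of $C$ and refutable of every member of $D$. It is *exact Rosser* if the formula can be chosen to be provable only on $C$ and refutable only on $D$. By classical theorems of Putnam and Smullyan and of Shepherdson, a Rosser theory is exact if it also defines all unary recursive functions, or if it also separates binary relations. We show that no additional hypothesis is needed: every Rosser theory is exact Rosser. This answers a question of Cheng. The theorem holds for relations of any fixed arity $n$, for interpreted numerals, and simultaneously for any r.e. sequence of consistent extensions. We also show that an $n$-Rosser theory need not be effectively $n$-Rosser, and that an effectively $n$-Rosser theory need not be $(n+1)$-Rosser, however the numerals are interpreted. This settles all implications among the ordinary, exact and effective Rosser properties.

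## 1 Introduction

### 1.1 Strong Separation, the Putnam–Smullyan Theorem, and Exactness

In a consistent r.e. theory $T$ with numerals, each formula $\phi(x)$ determines two disjoint r.e. sets,
$$\Vert\phi\Vert_T=\{k\mid T\vdash\phi(\overline k)\}\qquad\text{and}\qquad \Vert\lnot\phi\Vert_T=\{k\mid T\vdash\lnot\phi(\overline k)\}.$$
Rosser's method of comparing witnesses shows that in Robinson's theory $\mathsf R$ every disjoint pair $(C,D)$ of r.e. sets is *strongly separated*: there is a $\phi$ with $C\subseteq\Vert\phi\Vert_T$ and $D\subseteq\Vert\lnot\phi\Vert_T$. Smullyan calls theories with this property *Rosser theories* (for sets); see [18]. The property passes to consistent extensions, but a larger theory may decide more instances of $\phi$, and so the inclusions may be proper. If both are equalities, $\phi$ *exactly separates* $(C,D)$. A theory in which every disjoint r.e. pair is exactly separated is an *exact Rosser theory*.

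Ehrenfeucht and Feferman [8] proved that in a consistent r.e. extension of $\mathsf R$ every r.e. set is *weakly representable*, that is, of the form $\Vert\phi\Vert_T$. Putnam and Smullyan [14] proved that a Rosser theory is exact provided that all unary recursive functions are strongly definable in it. Shepherdson [16] obtained exactness by another method, which requires strong separation of binary relations. Smullyan [18] showed that it is enough for $T$ to be *effectively Rosser*, meaning that a strong separator can be computed from indices of the pair.

The last condition follows from each of the other two (Fact 2.3), and its role is easy to explain. If separators can be computed, the recursion theorem lets us define a pair in terms of its own separator $\phi$. We can then arrange that any unwanted proof of $\phi(\overline k)$ would put $k$ on the negative side of the pair and make $T$ inconsistent. In an arbitrary Rosser theory we do not know which formula will separate the pair we are defining, and this argument is unavailable.

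Cheng [4] ends his study of effective inseparability by asking whether every Rosser theory is exact Rosser. In [6] he extends the classical theorems to $n$-ary relations and to theories whose numerals are given by an interpretation, and introduces *$n$-Rosser* theories together with their exact and effective variants. He shows that the variants coincide when they are required for all $n$ at once. For sets, and for any single arity, the question has to our knowledge remained open.

### 1.2 Exactness and Strictness Theorems for the Rosser Hierarchy

In the first part of this paper we answer the question affirmatively. Every $n$-Rosser theory is exact $n$-Rosser, with respect to the same numerals (Theorem 2.7). Thus the hypothesis on recursive functions can simply be deleted from the Putnam–Smullyan theorem. In particular, every r.e. set is weakly representable in every Rosser theory; in the terminology of [5], Rosser implies REW. We prove the theorem in a stronger form, in which one formula serves for a whole r.e. sequence of consistent extensions.

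In the second part we show that this theorem is not a consequence of the earlier ones. There are $n$-Rosser theories that are not effectively $n$-Rosser (Theorem 3.7), and there are effectively $n$-Rosser theories that are not $(n+1)$-Rosser (Theorem 3.8). The examples have finite signature, and the negative claims hold for every interpretation of the numerals, in any dimension. The resulting picture is
$$
(n+1)\text{-Rosser}\ \Longrightarrow\
\begin{array}{c}\text{effectively } n\text{-Rosser}\\ \Updownarrow\\ \text{effectively exact } n\text{-Rosser}\end{array}
\ \Longrightarrow\
\begin{array}{c} n\text{-Rosser}\\ \Updownarrow\\ \text{exact } n\text{-Rosser,}\end{array}
$$
where neither horizontal arrow reverses. The right-hand equivalence and the two non-implications are the new results.

Section 2 contains the exactness theorems and Section 3 the strictness theorems. Section 4 discusses the hypotheses.

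### 1.3 Remarks on the Proofs

The proof of exactness has two steps. The first obtains weak representability by a priority argument which treats all candidate separators at once. It combines two familiar devices: as in Friedberg's splitting theorem [9], we diagonalize at a number only at the moment when it enters the given set, and as in Sacks' constructions [15], we impose restraints measured by a length of agreement.

The second step joins two weak representations into one formula. Its plan is that of Burgess' proof [2] that any two incompatible Henkin sentences are equivalent to a single sentence and its contrary, which has been adapted to dependence logic by Kontinen and Väänänen [12] and to modal team logics by Anttila [1]. That construction combines an interpolant with a sentence such that neither it nor its contrary is true. Here a strong separator plays the first role and an undecidable sentence the second. The passage from one theory to an r.e. sequence of theories goes back to Mostowski [13].

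The examples of Section 3 expand the theory of successor by a generic predicate, in the manner of Chatzidakis and Pillay [3], and are analysed by a back-and-forth argument of the kind introduced by Hanf [10]. Generic structures were used earlier by Jeřábek [11] to obtain weak theories that represent recursive functions.

## 2 Exactness Theorems for Rosser Theories

We first fix definitions and recall the known implications (Section 2.1). We then prove weak representability (Section 2.2) and derive exact separation from it (Section 2.3).

### 2.1 Preliminaries

Theories are classical first-order theories in a recursive signature, and are assumed to be **consistent and r.e.** An extension has the same signature as the theory it extends. By an *r.e. sequence of extensions* of $T$ we mean a uniformly r.e. sequence $(T_i)_{i\in\omega}$ of consistent extensions of $T$.

**Definition 2.1** (Numeral systems [6]). Let $\mathsf{Num}$ be the theory in the signature $\{0,S\}$ with the axioms $S^j0\neq S^k0$ for $j\neq k$. A *numeral system* for $T$ is a parameter-free interpretation $I$ of $\mathsf{Num}$ in $T$.

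We allow $I$ to have any dimension $m\geq1$, and to interpret equality by a definable equivalence relation $\approx$. In each model of $T$, the $k$-th numeral is then an $\approx$-class of $m$-tuples. If $T$ extends $\mathsf{Num}$, the identity interpretation gives the *standard numerals*.

Given $I$, an *$n$-ary formula* is a formula in $n$ many $m$-tuples of variables that provably respects $\approx$ on the domain of $I$. For $k=(k_1,\ldots,k_n)\in\omega^n$, the *instance* $\phi(k)$ is the sentence saying that $\phi$ holds of the numerals for $k_1,\ldots,k_n$. Requiring respect for $\approx$ loses nothing, since any formula can be effectively replaced by its closure under $\approx$. Taking these closures also gives a recursive list $\phi_0,\phi_1,\ldots$ of $n$-ary formulas which contains every $n$-ary formula up to provable equivalence of instances. Forming instances commutes with the connectives, again up to provable equivalence, and each sentence counts as an $n$-ary formula with dummy variables.

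We put $\Vert\phi\Vert_T:=\{k\in\omega^n\mid T\vdash\phi(k)\}$. Weak representation, strong separation and exact separation are defined from this as in Section 1.1. A formula *defines* $R\subseteq\omega^n$ if it strongly separates $(R,\omega^n\setminus R)$.

Let $(u_e)_{e\in\omega}$ be a standard enumeration of the partial recursive functions $\omega^n\to\{0,1\}$. We call $(u_e^{-1}(1),u_e^{-1}(0))$ the *$e$-th pair*. These are exactly the disjoint pairs of $n$-ary r.e. relations.

**Definition 2.2** (Rosser properties [6, 18]). With respect to a numeral system $I$, the theory $T$ is

1. *$n$-Rosser* if every disjoint pair of $n$-ary r.e. relations is strongly separated in $T$;
2. *effectively $n$-Rosser* if there is a recursive function $F$ such that, for each $e$, the formula $F(e)$ strongly separates the $e$-th pair.

The *exact* and *effectively exact* variants are obtained by replacing strong separation with exact separation. When $I$ is not mentioned, we mean that the property holds for some $I$.

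One may equivalently ask for separation of $(X\setminus Y,Y\setminus X)$ for arbitrary r.e. relations $X,Y$, since such a pair can be effectively enlarged to a disjoint r.e. pair. Note that an $n$-Rosser theory defines every recursive $n$-ary relation.

The following is known in substance [6, 14, 16, 18]. We include the short proofs for comparison with what follows.

**Fact 2.3.** *With respect to a fixed numeral system:*

*(i) An $(n+1)$-Rosser theory is effectively $n$-Rosser.*

*(ii) An effectively $n$-Rosser theory is effectively exact $n$-Rosser.*

*(iii) A $1$-Rosser theory is effectively $1$-Rosser if every unary recursive function $f$ is strongly definable in it, that is, if there is a binary formula $\chi$ with $T\vdash\forall y\,(\chi(\overline k,y)\leftrightarrow y=\overline{f(k)})$ for all $k$.*

*Proof.* (i) Strongly separate $\{(e,k)\mid u_e(k)=1\}$ from $\{(e,k)\mid u_e(k)=0\}$, and substitute the numeral for $e$.

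(ii) Given $a$, use the recursion theorem to find effectively an $e$ such that $u_e(k)$ is computed as follows. Run $u_a(k)$ while searching for a $T$-proof or $T$-refutation of $F(e)(k)$. If $u_a(k)$ converges first, copy its value. Otherwise output $0$ on finding a proof and $1$ on finding a refutation. The latter two outcomes would make $T$ inconsistent. So $u_e=u_a$, and $F(e)(k)$ is undecided whenever $u_a(k)$ diverges.

(iii) From definitions of $k\mapsto\langle0,k\rangle$ and $\langle e,k\rangle\mapsto\langle e+1,k\rangle$ we obtain a definition of $k\mapsto\langle e,k\rangle$, effectively in $e$. Compose it with a strong separator of $\{\langle e,k\rangle\mid u_e(k)=1\}$ from $\{\langle e,k\rangle\mid u_e(k)=0\}$. ∎

For the rest of Section 2 we fix $n$ and $I$, and identify $\omega^n$ with $\omega$ by a recursive bijection.

### 2.2 Splitting and Weak Representability

Suppose we want to represent an r.e. set $C$. The obvious response to a premature proof of $\phi_e(k)$ is to put $k$ on the negative side of the pair under construction, which disqualifies $\phi_e$ as a separator. But $k$ may later enter $C$, and then the other candidates are wrong at $k$.

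We therefore wait, and use $k$ against $\phi_e$ only if it does enter $C$. The numbers used in this way form a subset $B$ of $C$. Restraints make $B$ recursive, so that it can be restored afterwards by a formula that defines it. The remaining errors will form an r.e. set disjoint from $C$, and one more separator removes them.

**Lemma 2.4** (Splitting lemma). *Let $T$ be $n$-Rosser, let $(T_i)$ be an r.e. sequence of extensions of $T$, and let $C$ be an infinite r.e. set. There are a recursive set $B\subseteq C$ and a formula $\phi$ such that*
$$C\setminus B\subseteq\Vert\phi\Vert_T\qquad\text{and}\qquad \Big(\bigcup_i\Vert\phi\Vert_{T_i}\Big)\setminus C\ \text{ is r.e.}$$

*Proof.* Put
$$P_e:=\Vert\phi_e\Vert_T,\qquad Q_e:=\Vert\lnot\phi_e\Vert_T,\qquad V_e:=\bigcup_i\Vert\phi_e\Vert_{T_i}.$$
These sets are uniformly r.e.; let $P_{e,s},Q_{e,s},V_{e,s}$ be their finite approximations, increasing in $s$. Since each $T_i$ is a consistent extension of $T$, we have $V_e\cap Q_e=\emptyset$.

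Let $c_0,c_1,\ldots$ be a recursive enumeration of $C$ without repetitions, and let $C_s:=\{c_t\mid t<s\}$. We split $C$ into disjoint r.e. sets $A$ and $B$ by placing $c_s$ in one of them at stage $s$. Write $A_s,B_s$ for the parts enumerated before stage $s$. Define the *restraint* $r(e,s)$ to be the largest $l$ for which there is a $t$ with $l\leq t\leq s$ such that
$$A_t\cap[0,l)\subseteq P_{e,t}\qquad\text{and}\qquad B_t\cap[0,l)\subseteq Q_{e,t}.$$
This number is computable at the start of stage $s$ and is nondecreasing in $s$.

At stage $s$, call $e\leq s$ *eligible* if

- $e$ has not acted at an earlier stage,
- $c_s\in V_{e,s}$, and
- $c_s\geq r(j,s)$ for all $j<e$.

If some $e$ is eligible, then the least such $e$ *acts*, and we put $c_s$ into $B$. Otherwise we put $c_s$ into $A$. This completes the construction.

Suppose $\phi_e$ strongly separates $(A,B)$. Then $e$ never acts, since its action would produce an element of $B\cap V_e\subseteq Q_e\cap V_e$. Moreover $r(e,s)\to\infty$, since for each $l$ the two displayed inclusions hold for all large $t$.

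Suppose instead that $\phi_e$ does not strongly separate $(A,B)$. Pick $k\in(A\setminus P_e)\cup(B\setminus Q_e)$. Once $k$ has been enumerated, the inclusions fail for every $l>k$. Hence $r(e,s)$ is bounded in $s$.

Since $T$ is $n$-Rosser, there is a least $d$ such that $\phi_d$ strongly separates $(A,B)$. Choose $r_0$ with $r(e,s)\leq r_0$ for all $e<d$ and all $s$. Each index acts at most once, so we can also choose $s_0\geq d$ such that no $e\leq d$ acts at any stage $s\geq s_0$. We show that $B$ and $\phi:=\phi_d$ are as required. Certainly $C\setminus B=A\subseteq P_d$.

To decide whether $k\in B$, find $s\geq s_0$ with $r(d,s)>k$. Any index acting at a stage $t\geq s$ is larger than $d$, so the number it puts into $B$ is at least $r(d,t)>k$. Therefore $k\in B$ iff $k\in B_s$, and $B$ is recursive.

Finally, consider the r.e. set
$$E:=\{k\geq r_0\mid k\in V_{d,s}\setminus C_s\text{ for some }s\geq s_0\}.$$
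It is contained in $V_d$, and it contains every member of $V_d\setminus C$ that is at least $r_0$. Suppose $k\in E\cap C$, with witness $s$. Then $k=c_t$ for some $t\geq s$, and $d$ is eligible at stage $t$. So some $e\leq d$ acts at stage $t$, contrary to the choice of $s_0$. Thus $E\cap C=\emptyset$. It follows that $V_d\setminus C$ differs from $E$ by a finite set, and is r.e. ∎

**Theorem 2.5** (Weak representability). *Let $T$ be $n$-Rosser and let $(T_i)$ be an r.e. sequence of extensions of $T$. For every r.e. set $C$ there is a formula that weakly represents $C$ in $T$ and in every $T_i$.*

*Proof.* If $C$ is finite, take a formula that defines it. Otherwise take $B$ and $\phi$ from Lemma 2.4, and put $E:=(\bigcup_i\Vert\phi\Vert_{T_i})\setminus C$. Let $\beta$ define $B$, let $\eta$ strongly separate $(C,E)$, and put
$$\chi:=(\phi\vee\beta)\wedge\eta.$$
If $k\in C$, then $T$ proves $\eta(k)$ and one of $\phi(k),\beta(k)$. So $T\vdash\chi(k)$.

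Now suppose that $k\notin C$ and $T_i\vdash\chi(k)$. As $k\notin B$, we have $T\vdash\lnot\beta(k)$, and hence $T_i\vdash\phi(k)$. Then $k\in E$, so $T\vdash\lnot\eta(k)$, contradicting the consistency of $T_i$.

We have shown that $C\subseteq\Vert\chi\Vert_T\subseteq\Vert\chi\Vert_{T_i}\subseteq C$ for each $i$. ∎

### 2.3 The Theorems

To control provability and refutability with a single formula, we use a sentence that none of the theories decides. Its existence is Mostowski's theorem [13], whose proof needs only strong separation.

**Lemma 2.6.** *If $T$ is $n$-Rosser and $(T_i)$ is an r.e. sequence of extensions of $T$, then some sentence is undecidable in every $T_i$.*

*Proof.* Let $\gamma$ strongly separate $(\{e\mid u_e(e)=1\},\{e\mid u_e(e)=0\})$. Choose $e$ so that $u_e(k)$ searches for a proof or refutation of $\gamma(k)$ in some $T_i$, and outputs $0$ if it first finds a proof and $1$ if it first finds a refutation. If $u_e(e)$ converged, some $T_i$ would be inconsistent. So it diverges, and no $T_i$ decides $\gamma(e)$. ∎

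**Theorem 2.7** (Exact separation). *For a theory $T$ and a numeral system $I$, the following are equivalent:*

*(i) $T$ is $n$-Rosser with respect to $I$.*

*(ii) $T$ is exact $n$-Rosser with respect to $I$.*

*(iii) For every r.e. sequence $(T_i)$ of extensions of $T$ and every disjoint pair $(C,D)$ of $n$-ary r.e. relations, there is a formula that exactly separates $(C,D)$ in $T$ and in every $T_i$.*

*Proof.* Clearly (iii) $\Rightarrow$ (ii) $\Rightarrow$ (i). Assume (i), and let $(T_i)$ and $(C,D)$ be given. By Lemma 2.6, let $\rho$ be undecidable in every $T_i$. The theories $T_i+\rho$ and $T_i+\lnot\rho$ together form an r.e. sequence of extensions of $T$. By Theorem 2.5, there are $\phi$ and $\psi$ that weakly represent $C$ and $D$, respectively, in $T$ and in all these extensions. Let $\gamma$ strongly separate $(C,D)$ in $T$, and put
$$\theta:=(\rho\wedge\gamma\wedge\phi)\vee\big(\lnot\rho\wedge(\gamma\vee\lnot\psi)\big).$$

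If $k\in C$, then $T$ proves $\gamma(k)$ and $\phi(k)$, so $T\vdash\theta(k)$ by cases on $\rho$. If $k\in D$, then $T$ proves $\lnot\gamma(k)$ and $\psi(k)$, so $T\vdash\lnot\theta(k)$. Conversely,
$$
\begin{aligned}
T_i\vdash\theta(k)\ &\Longrightarrow\ T_i+\rho\vdash\phi(k)\ &&\Longrightarrow\ k\in C,\\
T_i\vdash\lnot\theta(k)\ &\Longrightarrow\ T_i+\lnot\rho\vdash\psi(k)\ &&\Longrightarrow\ k\in D.
\end{aligned}
$$
So $\theta$ exactly separates $(C,D)$ in each $T_i$, and therefore also in $T$. ∎

Taking $n=1$ gives the answer to Cheng's question.

**Corollary 2.8** (Exactness of Rosser theories). *Every Rosser theory for sets is an exact Rosser theory for sets. The pairs $(\Vert\phi\Vert_T,\Vert\lnot\phi\Vert_T)$ of such a theory are precisely the disjoint pairs of r.e. sets.*

The Putnam–Smullyan hypothesis also occurs in a theorem of Di Paola [7]. He shows that if $\sigma$ is undecidable in a Rosser theory $T$ satisfying that hypothesis, then a single formula can weakly represent sets of any two prescribed r.e. degrees in $T$ and in $T+\sigma$. The hypothesis can be dropped here too.

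**Corollary 2.9.** *Let $T$ be $1$-Rosser, let $\sigma$ be undecidable in $T$, and let $C\subseteq C'$ be r.e. sets. Some formula weakly represents $C$ in $T$ and $C'$ in $T+\sigma$.*

*Proof.* By Theorem 2.5, let $\phi$ weakly represent $C$ in $T+\lnot\sigma$, and let $\phi'$ weakly represent $C'$ in $T+\sigma$. Then $(\lnot\sigma\wedge\phi)\vee(\sigma\wedge\phi')$ weakly represents $C'$ in $T+\sigma$, and $C\cap C'=C$ in $T$. ∎

To obtain the degrees of given r.e. sets $X$ and $Y$, take $C=\{2k\mid k\in X\}$ and $C'=\{2k\mid k\in\omega\}\cup\{2k+1\mid k\in Y\}$.

## 3 Strictness Theorems for the Rosser Hierarchy

Both non-implications are witnessed by theories of a single form, which we introduce in Section 3.1. In Section 3.2 we bound the number of ways in which formulas can behave on an initial segment of the numerals, for an arbitrary numeral system. The two theorems follow in Sections 3.3 and 3.4. Throughout, $n\geq1$ is fixed.

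### 3.1 Successor with a Generic Predicate

**Definition 3.1** (The theories $G$ and $T_g$). The signature is $\{0,S,P\}$, where $P$ is an $(n+1)$-ary predicate. The theory $G$ has two groups of axioms.

- **(S)** $S$ is injective, $0$ is the only element outside its range, and $S^jx\neq x$ for each $j\geq1$.
- **(E)** Let $x_1,\ldots,x_p,y_0,\ldots,y_l$ be variables. Call an $(n+1)$-tuple of them *new* if it contains some $y_j$, and let $\Sigma$ be any set of new tuples. For all distinct $x_1,\ldots,x_p$ there are $y_0,\ldots,y_l$, none equal to any $x_i$, such that $Sy_j=y_{j+1}$ for $j<l$ and the new tuples satisfying $P$ are exactly those in $\Sigma$.

For a partial recursive function $g:\omega\times\omega^n\to\{0,1\}$, let
$$T_g:=G+\{P(\overline e,\overline k)\mid g(e,k)=1\}+\{\lnot P(\overline e,\overline k)\mid g(e,k)=0\}.$$
We call $e$ an *open row* if $g(e,\cdot)$ is not total, and write $\lambda(b)$ for the number of open rows $e\leq b$.

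A model of (S) consists of a *standard part*, which we identify with $\omega$, and some copies of $\mathbb Z$.

Every interpretation of $P$ on $\omega$ extends to a model of $G$. Indeed, given a model of (S), we can add a fresh copy of $\mathbb Z$ for each instance of (E) over it, and define $P$ on the relevant tuples as that instance requires. The requirements of different instances concern different tuples. Repeating this $\omega$ times gives a model of $G$.

Hence $T_g$ is consistent, and it is clearly r.e. If $g(e,\cdot)=u_j$, then $P(\overline e,x_1,\ldots,x_n)$ strongly separates the $j$-th pair with respect to the standard numerals.

We measure distance and adjacency in the undirected graph of $S$. A *path* is a set of the form $\{a,Sa,\ldots,S^la\}$. A subset of a model that contains $0$ is regarded as a structure with the constant $0$ and the restrictions of $P$ and of the graph of $S$.

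**Fact 3.2** (Extension). *Let $M,M'\vDash G$, and let $f$ be an isomorphism between finite subsets $U\subseteq M$ and $U'\subseteq M'$ containing $0$. Let $\Pi\subseteq M$ be a path with no element in or adjacent to $U$. Then $f$ extends to an isomorphism from $U\cup\Pi$ onto a subset of $M'$. If $M'$ is $\omega$-saturated, the image of $\Pi$ can be taken to be nonstandard.*

*Proof.* Apply (E) in $M'$, letting the $x_i$ list $U'$ and all its neighbours, and choosing $\Sigma$ to copy $P$ from $U\cup\Pi$. We may add any finite set of standard elements to the list, so the last claim follows by saturation. ∎

For a tuple $a$ in $M$, let $N_r(a)$ be the set of elements at distance at most $r$ from $0$ or from a coordinate of $a$. Write $(M,a)\cong_r(M',a')$ if some isomorphism $N_r(a)\to N_r(a')$ maps $a$ to $a'$. This relation passes to smaller radii and to corresponding subtuples.

**Lemma 3.3** (Locality). *There is a recursive function $\phi\mapsto\operatorname{rad}(\phi)$ such that, for all $M,M'\vDash G$,*
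$$(M,a)\cong_{\operatorname{rad}(\phi)}(M',a')\quad\Longrightarrow\quad\big(M\vDash\phi(a)\iff M'\vDash\phi(a')\big).$$

*Proof.* Rewrite $\phi$ so that its atoms have the forms $x=y$, $x=0$, $Sx=y$ and $P(x_0,\ldots,x_n)$, and its only quantifier is $\exists$. Give atoms radius $0$, take maxima at connectives, and put $\operatorname{rad}(\exists y\,\psi):=3\operatorname{rad}(\psi)+1$. By induction and symmetry it suffices to prove the following: if $f$ witnesses $(M,a)\cong_{3r+1}(M',a')$ and $b\in M$, then $(M,ab)\cong_r(M',a'b')$ for some $b'$.

If $b\in N_{2r+1}(a)$, take $b':=f(b)$. Then $N_r(ab)\subseteq N_{3r+1}(a)$, and $f$ maps $N_r(ab)$ onto $N_r(a'b')$.

Otherwise, the ball of radius $r$ about $b$ is a path $\Pi$ of $2r+1$ elements, none of them in or adjacent to $N_r(a)$. Extend $f{\restriction}N_r(a)$ to $\Pi$ by Fact 3.2, and let $b'$ be the image of $b$. The image of $\Pi$ is a path of $2r+1$ elements centred at $b'$, and so is the ball of radius $r$ about $b'$. ∎

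The connected component of $0$ in $N_r(a)$ is an interval $[0,b]$ of the standard part. Everything outside it can be moved.

**Lemma 3.4** (Copying). *Let $M,M'$ be $\omega$-saturated models of $G$, let $a$ be a tuple in $M$, and let $[0,b]$ be the component of $0$ in $N_r(a)$. Suppose that $P^M$ and $P^{M'}$ agree on $[0,b]^{n+1}$. Then $(M,a)\cong_r(M',a')$ for some $a'$ each of whose coordinates is in $[0,b]$ or is nonstandard.*

*Proof.* The other components of $N_r(a)$ are paths. Start with the identity on $[0,b]$, and use Fact 3.2 to extend it to these paths one at a time, with nonstandard images. Let $f$ be the resulting map, and put $a':=f(a)$.

The ball of radius $r$ about $0$, or about a coordinate in $[0,b]$, lies in $[0,b]$ and is the same in both models. The ball about any other coordinate is a path of $2r+1$ elements, which $f$ maps onto the ball about the image of that coordinate. So the range of $f$ is $N_r(a')$. ∎

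### 3.2 Counting Patterns

Let $I$ be a numeral system for $T_g$, and let $\Delta=(\psi_j)_{j<J}$ be a list of formulas, each of some arity relative to $I$. An *assignment* gives truth values to finitely many pairs $(j,k)$, where $k$ is a tuple of numbers of the arity of $\psi_j$. It is *consistent* if some model of $T_g$ gives the instances $\psi_j(k)$ these values. Inconsistency of an assignment is an r.e. condition. A *pattern below $N$* is an assignment defined on exactly those pairs $(j,k)$ in which all entries of $k$ are less than $N$.

In the next lemma it is essential that $c$ does not depend on $\Delta$.

**Lemma 3.5** (Counting). *For each numeral system $I$ for $T_g$ there are constants $c,r_I\geq1$ with the following property. Let $\Delta$ be a finite list of formulas, let $N\geq1$, and let $r\geq r_I$ be at least the radius of each member of $\Delta$. Put $b:=cN+r$. Then the number of consistent patterns below $N$ is at most*
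$$2^{\lambda(b)\,(b+1)^n}.$$

*Proof.* Let $m$ be the dimension of $I$. Let $r_I\geq1$ bound the radii of the formulas that give its domain, zero and successor, and put $c:=(2r_I+1)(m+1)$.

Let $M$ be an $\omega$-saturated model of $T_g$. Choose representatives $a_0,\ldots,a_{N-1}$ of the first $N$ numerals, and let $a$ be their concatenation. The set $N_{r_I}(a)$ has at most $(2r_I+1)(mN+1)\leq cN$ elements, so its component of $0$ lies in $[0,cN]$.

Apply Lemma 3.4 with $M'=M$ and radius $r_I$. We obtain a tuple $a^*$ with $(M,a)\cong_{r_I}(M,a^*)$ whose coordinates are all at most $cN$ or nonstandard. By Lemma 3.3, the blocks $a^*_0,\ldots,a^*_{N-1}$ lie in the domain of $I$, the first represents zero, and each of the others represents the successor of the preceding one. So they too represent the first $N$ numerals.

The component of $0$ in $N_r(a^*)$ lies in $[0,b]$. Let $M'$ be any $\omega$-saturated model of $T_g$ in which $P$ agrees with $P^M$ on $[0,b]^{n+1}$. Lemma 3.4 gives $a'$ with $(M,a^*)\cong_r(M',a')$. By Lemma 3.3, the blocks of $a'$ represent the first $N$ numerals of $M'$, and they satisfy the same formulas from $\Delta$ as the corresponding blocks of $a^*$. Thus $M$ and $M'$ realize the same pattern below $N$.

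Every consistent pattern is realized in an $\omega$-saturated model, and we have shown that it is determined by the restriction of $P$ to $[0,b]^{n+1}$ in that model. The axioms of $T_g$ fix this restriction on every row that is not open. This leaves at most $\lambda(b)(b+1)^n$ truth values free. ∎

### 3.3 Rosser Theories That Are Not Effectively Rosser

In an effectively Rosser theory one can compute a sequence of formulas whose instances are completely independent. This is a version of Mostowski's construction of independent formulas [13].

**Lemma 3.6.** *If $T_g$ is effectively $n$-Rosser with respect to $I$, then there is a recursive sequence $\psi_0,\psi_1,\ldots$ of $n$-ary formulas for which every assignment is consistent.*

*Proof.* Let $F$ be as in Definition 2.2. Let $(v_z)$ be a standard enumeration of the partial recursive functions $\omega\times\omega^n\to\{0,1\}$, and let $s$ be a recursive function with $u_{s(z,j)}(k)=v_z(j,k)$.

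By the recursion theorem, there is a $z$ such that $v_z(j,k)$ is computed as follows. Search, in an order independent of $j$ and $k$, for an assignment that is inconsistent for the sequence $\psi_i:=F(s(z,i))$, $i\in\omega$. If $\pi$ is the first one found and $\pi(j,k)$ is defined, output $\pi(j,k)$. Otherwise diverge.

Suppose the search finds some $\pi$. Since $\psi_j$ strongly separates the $s(z,j)$-th pair, $T_g$ proves $\psi_j(k)$ whenever $\pi(j,k)=1$, and refutes it whenever $\pi(j,k)=0$. Then $T_g$ is inconsistent, which is false. So there is no inconsistent assignment. ∎

We now place the r.e. pairs on rows so sparse that no recursive sequence of formulas can reach enough of them.

**Theorem 3.7** (Failure of effectiveness). *There is a theory in the signature $\{0,S,P\}$ that is exact $n$-Rosser with respect to the standard numerals, but is not effectively $n$-Rosser with respect to any numeral system.*

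*Proof.* Let $t_j$ be the longest running time of a halting computation of a Turing machine $e\leq j$ on an input $x\leq j$, and let $t_j:=0$ if there is no such computation. The sequence $(t_j)$ is nondecreasing. For each total recursive $h$ we have $t_j>h(j)$ for all large $j$, since some machine halts on every input $x$ after more than $h(x)$ steps.

The relation $t\neq t_j$ is r.e. It holds just in case one of these computations halts after more than $t$ steps, or $t>0$ and none halts after exactly $t$ steps.

Fix a recursive pairing bijection with $\langle j,t\rangle\geq t$. To compute $g(\langle j,t\rangle,k)$, run $u_j(k)$ in parallel with a search for a verification of $t\neq t_j$. Output $u_j(k)$ if the computation finishes first, and $0$ if the search does.

Then $g(\langle j,t_j\rangle,\cdot)=u_j$. So $T_g$ is $n$-Rosser with respect to the standard numerals, and it is exact by Theorem 2.7. No row $\langle j,t\rangle$ with $t\neq t_j$ is open. Consequently, for every total recursive $h$,
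$$\lambda(h(j))\leq j\qquad\text{for all large }j.\tag{1}$$
Indeed, if $t_j>h(j)$, then an open row $\langle i,t_i\rangle\leq h(j)$ satisfies $t_i<t_j$, and hence $i<j$.

Suppose that $T_g$ is effectively $n$-Rosser with respect to some $I$. Take $(\psi_i)$ from Lemma 3.6 and $c,r_I$ from Lemma 3.5, and put $K:=(c+2)^n$. For each $j$, define
$$J:=Kj+1,\qquad N:=\max\{r_I,\operatorname{rad}(\psi_0),\ldots,\operatorname{rad}(\psi_{J-1})\},\qquad h(j):=(c+1)N.$$
The function $h$ is total recursive. All $2^{JN^n}$ patterns of $\psi_0,\ldots,\psi_{J-1}$ below $N$ are consistent. Applying Lemma 3.5 with $r=N$, so that $b=h(j)$, and then (1), we get
$$(Kj+1)N^n\ \leq\ \lambda(h(j))\,\big((c+1)N+1\big)^n\ \leq\ jKN^n$$
for large $j$. This is a contradiction. ∎

By Fact 2.3, for $n=1$ this theory satisfies none of the three classical sufficient conditions for exactness.

### 3.4 Effectively Rosser Theories and the Next Arity

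**Theorem 3.8** (Failure at the next arity). *There is a theory in the signature $\{0,S,P\}$ that is effectively exact $n$-Rosser with respect to the standard numerals, but is not $(n+1)$-Rosser with respect to any numeral system. In fact, for each numeral system there is a recursive $(n+1)$-ary relation that the theory does not define.*

*Proof.* Put $g(2^j,k):=u_j(k)$, and put $g(e,k):=0$ if $e$ is not a power of $2$. The formula $P(\overline{2^j},x_1,\ldots,x_n)$ strongly separates the $j$-th pair. So $T_g$ is effectively $n$-Rosser, and it is effectively exact by Fact 2.3(ii). We have $\lambda(b)\leq1+\log_2b$ for $b\geq1$.

Fix a numeral system $I$, and let $\phi_0,\phi_1,\ldots$ be a recursive list of its $(n+1)$-ary formulas. By Lemma 3.5, a fixed $\phi_e$ has at most $2^{O(N^n\log N)}$ consistent patterns below $N$.

For fixed $l$, there are $2^{(N-l)^{n+1}}$ assignments for $\phi_e$ on the cube $[l,N)^{n+1}$. Each consistent one extends to a consistent pattern below $N$. Hence, for large $N$, one of these assignments is inconsistent. Since inconsistency is r.e., we can find such an $N>l$ and such an assignment effectively from $e$ and $l$.

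We thus obtain a recursive sequence $0=l_0<l_1<\cdots$ and, recursively in $e$, an inconsistent assignment $\pi_e$ for $\phi_e$ on $[l_e,l_{e+1})^{n+1}$. These cubes are disjoint. Let $R$ be the set of tuples that some $\pi_e$ makes true.

The relation $R$ is recursive, since the first entry of a tuple determines the only cube in which it can lie. If $\phi_e$ defined $R$, then every model of $T_g$ would realize $\pi_e$. So no formula defines $R$. ∎

Combining Fact 2.3 with Theorems 2.7, 3.7 and 3.8, we obtain the classification announced in the introduction.

**Corollary 3.9** (The Rosser hierarchy). *For every $n\geq1$:*

*(i) A theory is $n$-Rosser iff it is exact $n$-Rosser.*

*(ii) A theory is effectively $n$-Rosser iff it is effectively exact $n$-Rosser.*

*(iii) The $(n+1)$-Rosser theories form a proper subclass of the effectively $n$-Rosser theories, which form a proper subclass of the $n$-Rosser theories.*

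## 4 Concluding Remarks

We have shown that strong separation of all disjoint r.e. pairs already yields exact separation, in each arity. Effectiveness and the passage to a higher arity, on the other hand, are real strengthenings. Theorem 3.7 also shows that the proof of exactness cannot in general be made to compute the separator from the pair. One non-uniform step is visible in Lemma 2.4, where we choose the least $d$ for which $\phi_d$ separates the splitting.

Section 2 uses very little of first-order logic. It needs an effective list of formulas, classical propositional reasoning about their instances, and the fact that an instance can itself be used as a formula. In particular, it makes no use of the successor function, and applies equally when the numerals are a recursive sequence of constants. The weak representation in Theorem 2.5 is a positive combination of three strong separators. So if strong separators can always be found in a recursive class of formulas closed under $\wedge$ and $\vee$, running the construction over that class gives weak representations in the same class.

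Two natural weakenings of the hypotheses fail. Recursive enumerability is needed: true arithmetic strongly separates all disjoint r.e. pairs, but being complete, it exactly separates only complementary ones. Nor is it enough to separate recursive pairs: Shoenfield [17] constructed a theory in which all recursive functions are definable but no nonrecursive set is weakly representable.

The theories of Section 3 have finite signature, but they are given by infinitely many axioms. We do not know whether a finitely axiomatized Rosser theory must be effectively Rosser.
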